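\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\Cup}{{\cup}}
\newcommand{\Cap}{{\cap}}

\begin{document}

\title[The BMW algebra and the basic construction]
{The Temperley-Lieb analogue for the BMW algebra, via the basic construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Birman-Murakami-Wenzl algebra acts on the tensor powers of the
$3$-dimensional representation of quantum $\fsl_2$. Lehrer and Zhang
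proved that one explicit element generates the kernel of this action
modulo the radical, and later that it generates the whole kernel. We
give a short proof of both theorems, and of the surjectivity of the
action, by one induction on the number of strings. The classical and
quantum cases are treated together. The induction uses neither
cellular algebras nor the fundamental theorems of invariant theory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cU$ be either the quantised enveloping algebra of $\fsl_2$ over
$\bF=\C(q^{\frac12})$, or the ordinary enveloping algebra over
$\bF=\C$; in the second case we put $q=1$. Let $V$ be the
$3$-dimensional simple $\cU$-module, and write
$E_r=\End_\cU(V^{\ot r})$. There is a homomorphism $\eta:B_r\to E_r$,
where $B_r$ is a Birman-Murakami-Wenzl (BMW) algebra in the first case
and the Brauer algebra with parameter $3$ in the second.

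In \cite{LZ2}, Lehrer and Zhang wrote down an element $\Phi\in B_4$ of
the kernel $N$ of $\eta$. Their main theorem
\cite[Theorems 6.8 and 7.9]{LZ2} says that $N=\CP+\CR$, where $\CP$ is
the ideal generated by $\Phi$ and $\CR$ is the radical of $B_r$, and it
lists the simple modules which $N$ annihilates. The proof takes the
surjectivity of $\eta$ from \cite{LZ1}, analyses the cell modules of
the Brauer algebra for $r=4,5$, and reaches the quantum case through
integral forms.

They conjectured that $N=\CP$, and proved this in \cite{LZ3} by adding
to the above a criterion for an ideal of a cellular algebra to contain
the radical, together with results on the composition factors of cell
modules. The kernel has since been determined for all orthogonal
groups. In \cite{LZ4,LZ5} it is derived from the second fundamental
theorem of invariant theory, with a deformation argument for the
quantum case. Hu and Xiao \cite{HX} start from a known integral basis
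of the kernel, and Bowman, Enyang and Goodman \cite{BEG} construct
bases of the kernel and the image from cellular towers.

In this work we prove directly that $\eta$ induces an isomorphism
\[
P_r:=B_r/\CP\longrightarrow E_r
\]
(Theorem \ref{main}), and read off the theorem of \cite{LZ2}
(Theorem \ref{labels}). The argument is as follows. The ideal of $P_r$
generated by the contractions $e_i$ is a quotient of
$P_{r-1}\ot_{P_{r-2}}P_{r-1}$. By induction this is
$E_{r-1}\ot_{E_{r-2}}E_{r-1}$, which embeds in $E_r$ by Schur's lemma.
What remains of $P_r$ is a quotient of the Hecke algebra, which for
$r\ge4$ is spanned by $1+(r-1)^2$ words, and this is the dimension of
what remains of $E_r$. Although $B_r$ is not semisimple for $r\ge5$,
its radical never has to be examined. Theorem \ref{main} is proved from
the Clebsch-Gordan formula and the $R$-matrix; Theorem \ref{labels}
needs in addition only the labelling of the simple $B_r$-modules.

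The tool is the basic construction of Jones \cite{J}. Wenzl
\cite{W1,W2} and Birman and Wenzl \cite{BW} applied it inductively to
the Brauer and BMW algebras and their quotients by the radical of a
Markov trace; see \cite{TW} for braided categories and \cite{GW} for a
recent axiomatic account. The lemmas of \S\ref{ideal} belong to that
theory, and we reprove them. Our contribution is to run the induction
on the algebras $P_r$, given by generators and relations, where it
needs no trace and yields the presentation of $E_r$. The proof in
\S\ref{element} that $\Phi\in N$ is a variant of that of
\cite[Proposition 7.3]{LZ2}, in which the usual rotation of tangles
replaces a $9\times9$ determinant by three eigenvalues.

\section{Tensor powers}

Throughout we write
\[
z=q^2-q^{-2},\qquad \beta=q^2+q^{-2},\qquad \delta=\beta+1 .
\]
The scalars $\beta$, $\beta-1$ and $\delta$ are non-zero in both of our
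cases.

\subsection{Dimensions}\label{dims}
Let $V(n)$ be the simple $\cU$-module (of type $1$) with highest weight
$n$, so that $V=V(2)$. We have $\End_\cU V(n)=\bF$, and for $l\ge1$
\[
V(2l)\ot V\cong V(2l-2)\oplus V(2l)\oplus V(2l+2)
\]
(see \cite[Chapters V and VII]{K}). If $M_r(l)$ denotes the space of
highest weight vectors of weight $2l$ in $V^{\ot r}$, it follows that
\begin{equation}\label{Er}
E_r=\bigoplus_l\End_\bF M_r(l).
\end{equation}
For $r\neq1$, the space $M_r(l)$ is non-zero exactly when
$0\le l\le r$. Moreover $\dim M_r(r)=1$, $\dim M_r(r-1)=r-1$ for
$r\ge1$, and $\dim M_3(0)=1$.

\subsection{Cups and caps}\label{cups}
We take the generators $x^\pm,k^{\pm1}$ of $\cU$ to have coproducts
$\Delta x^+=x^+\ot k+1\ot x^+$, $\Delta x^-=x^-\ot1+k^{-1}\ot x^-$ and
$\Delta k=k\ot k$; classically $k$ is to be read as $1$. The module $V$
has a basis $v_{-1},v_0,v_1$ with $v_i$ of weight $2i$, and with
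$x^+v_i=v_{i+1}$ and $x^-v_{i+1}=(q+q^{-1})v_i$ for $i=-1,0$. Write
$v_{i,j}=v_i\ot v_j$. Define $\cU$-homomorphisms
$\Cup:\bF\to V\ot V$ and $\Cap:V\ot V\to\bF$ by
\begin{gather*}
\Cup(1)=v_{-1,1}-q^2v_{0,0}+q^2v_{1,-1},\\
\Cap v_{1,-1}=1,\qquad \Cap v_{0,0}=-q^{-2},\qquad \Cap v_{-1,1}=q^{-2},
\end{gather*}
and $\Cap v_{i,j}=0$ if $i+j\ne0$. On tensor powers, $\Cup_i$ inserts
$\Cup(1)$ in positions $i,i+1$, and $\Cap_i$ applies $\Cap$ to those
positions. The coefficient matrices of $\Cup$ and $\Cap$ are mutually
inverse, and $\Cap\Cup=\delta$. Thus
\begin{equation}\label{zigzag}
\Cap_i\Cup_j=1\quad(|i-j|=1),\qquad \Cap_i\Cup_i=\delta .
\end{equation}

\subsection{The $R$-matrix}\label{Rmatrix}
The $R$-matrix (classically, the interchange of factors) is a braiding
on the category of these modules. On $V\ot V$ it is an element
$g\in E_2$ which acts on $V(0),V(2),V(4)$ as $q^{-4},-q^{-2},q^2$
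respectively (see \cite[\S2]{LR}). We record elements of $E_2$ by their
eigenvalues, in this order. Putting $e=\Cup\Cap$ and
$f=q^2-g-(1-q^{-2})e$, we have
\[
g=(q^{-4},-q^{-2},q^2),\qquad e=(\delta,0,0),\qquad f=(0,\beta,0).
\]
Hence $1,g,e$ form a basis of $E_2$, and $g-g^{-1}=z(1-e)$.

For $x\in E_2$, let $x_i$ denote $x$ acting in positions $i,i+1$. The
$g_i$ satisfy the braid relations, and the naturality of the braiding
gives
\begin{equation}\label{natural}
\Cap_ig_jg_i=\Cap_j,\qquad g_ig_j\Cup_i=\Cup_j\qquad(|i-j|=1).
\end{equation}
Let $x\mapsto x'$ be the linear map on $E_2$ with $1'=e$, $e'=1$ and
$g'=g^{-1}$. Then $(g^{-1})'=g$, and
\begin{equation}\label{slide}
\Cap_ix_j=\Cap_jx'_i,\qquad x_j\Cup_i=x'_i\Cup_j\qquad(|i-j|=1).
\end{equation}
Indeed this is \eqref{natural} for $x=g$, and follows from
\eqref{zigzag} for $x=1,e$.

\section{The action of the BMW algebra}

\subsection{Generators and relations}\label{bmw}
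Let $B_0=B_1=\bF$. For $r\ge2$, the algebra $B_r$ has generators
$g_i^{\pm1},e_i$ $(1\le i\le r-1)$. Generators whose indices differ by
at least $2$ commute, and for $|i-j|=1$,
\begin{gather}
g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=q^{-4}e_i,\label{B1}\\
g_ig_jg_i=g_jg_ig_j,\qquad e_ig_j^{\pm1}e_i=q^{\pm4}e_i,\label{B2}\\
e_i^2=\delta e_i,\qquad e_ie_je_i=e_i,\label{B3}\\
e_ig_jg_i=e_ie_j,\qquad g_ig_je_i=e_je_i.\label{B4}
\end{gather}
For $q=1$ these relations present the Brauer algebra with parameter
$3$. In the quantum case \cite{LZ2} lists only \eqref{B1}, \eqref{B2}
and the commutation of distant $g_i$, but the algebra is the same. For
then $e_i=1-z^{-1}(g_i-g_i^{-1})$, which gives the other commutation
relations, \eqref{B3}, and $e_j=g_i^{-1}g_j^{-1}e_ig_jg_i$. Multiplying
the last equation on the left by $e_i$ gives the first relation in
\eqref{B4}, and the second follows by reversing words.

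The operators $g_i,e_i$ of \S\ref{Rmatrix} satisfy these relations.
The eigenvalues give \eqref{B1}, while \eqref{zigzag} and
\eqref{natural} give \eqref{B3} and \eqref{B4}. Finally, by
\eqref{slide},
$\Cap_ig_j^{\pm1}\Cup_i=\Cap_jg_i^{\mp1}\Cup_i=q^{\pm4}$. This defines
the homomorphism $\eta:B_r\to E_r$. It is compatible with the evident
map $B_{r-1}\to B_r$ and the map $x\mapsto x\ot1$ from $E_{r-1}$ to
$E_r$, both of which we suppress from the notation.

\subsection{An element of the kernel}\label{element}
In $B_r$, put $f_i=q^2-g_i-(1-q^{-2})e_i$. The next definition is that
of \cite[\S7.2]{LZ2}.

\begin{definition}
Let $F=f_1f_3$ and $w=g_1g_3^{-1}$. Define $\Phi\in B_4$ by
\[
\Phi=aFe_2F-bF-cFe_2we_2w^{-1}F+dFe_2wg_2w^{-1}F,
\]
where
\begin{gather*}
d=(q-q^{-1})^2,\qquad a=1+(1-q^{-2})^2,\qquad b=a+(1-q^2)^2,\\
c=\beta^{-2}\bigl(1+(2+q^{-2})(1-q^{-2})^2+(1+q^2)(1-q^{-2})^4\bigr).
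\end{gather*}
Let $\CP$ be the two-sided ideal of $B_r$ generated by $\Phi$ if
$r\ge4$, and $\CP=0$ otherwise. Write $P_r=B_r/\CP$.
\end{definition}

In the notation of \cite{LZ2}, $we_2w^{-1}=e_{14}$ and
$e_2wg_2w^{-1}=e_{1234}$. For $q=1$ we obtain the classical element
$Fe_2F-F-\frac14Fe_2e_{14}F$. Note that $d=\beta-2$, $a=1+dq^{-2}$ and
$b=1+d\beta=(\beta-1)^2\ne0$.

\begin{prop}\label{inker}
We have $\eta(\Phi)=0$.
\end{prop}

\begin{proof}
We compute with operators on $V^{\ot4}$. For $x=g,e$ we have
$x_2g_3g_2=g_3g_2x_3$, and therefore, by \eqref{slide},
\[
\Cap_2wx_2=\Cap_1g_2^{-1}g_3^{-1}x_2=\Cap_1x_3g_2^{-1}g_3^{-1}
=x\Cap_2w .
\]
So $e_2wx_2w^{-1}=\Cup_2x\Cap_2$, and
\begin{equation}\label{Phiop}
\Phi=F\Cup_2\,p\,\Cap_2F-bF,\qquad\text{where }p=a-ce+dg\in E_2 .
\end{equation}

Next we find $\kappa:=\Cap_2F\Cup_2\in E_2$. Let $h=f'$. From
$g^{-1}=g-z+ze$ we get $h=f+e-1=(\beta,\beta-1,-1)$. Hence
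$h^2=1+(\beta-2)f+(\beta-1)e$, from which $(h^2)'=h^2$. By
\eqref{slide} and \eqref{zigzag},
\[
\kappa=\Cap_2f_1f_3\Cup_2=\Cap_1(h^2)_2\Cup_3
=\Cap_2(h^2)_1\Cup_3=h^2=(\beta^2,b,1).
\]
On the other hand $p=(a+dq^{-4}-c\delta,\,1,\,b)$. With $s=q^{-2}$ we
have
\[
a+ds^2=2-s-s^2+s^3,\qquad \beta^2c=s^{-1}-s+2s^2-2s^3+s^4,
\]
and so
\[
\beta^2(a+ds^2)-b=s^{-2}+s^{-1}+s-s^2+s^3-s^4+s^5=\delta\beta^2c .
\]
Thus $p=(b\beta^{-2},1,b)$, that is, $p\kappa=b$. By \eqref{Phiop},
$\Phi\Cup_2=0$.

Since $\kappa$ is invertible, $F\Cup_2$ has rank $9$. This is also the
rank of $F=f\ot f$, so the two maps have the same image. Now
$\Phi F=\beta^2\Phi$, because $F^2=\beta^2F$. Hence
$\Phi F\Cup_2=\beta^2\Phi\Cup_2=0$. Therefore $\Phi F=0$, and so
$\Phi=0$.
\end{proof}

We keep the name $\eta$ for the induced map $P_r\to E_r$.

\section{The basic construction}\label{ideal}

In this section $r\ge2$, and a product of subspaces of an algebra means
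the span of the products of their elements.

\subsection{The ideal generated by the $e_i$}
The following lemma goes back to \cite{W1,BW}.

\begin{lem}\label{span}
The two-sided ideal of $B_r$ generated by $e_1,\dots,e_{r-1}$ is
$B_{r-1}e_{r-1}B_{r-1}$.
\end{lem}

\begin{proof}
The span $A_i$ of $1,g_i,e_i$ is a subalgebra containing $g_i^{-1}$.
For $|i-j|=1$ we claim that
\begin{equation}\label{AA}
A_iA_je_i\subseteq A_je_i,\qquad A_iA_jA_i\subseteq A_jA_iA_j .
\end{equation}
The first inclusion follows from the defining relations and their
consequence $g_ie_je_i=g_j^{-1}e_i$. Given the first, the second needs
to be checked only for $A_ig_jg_i$ and $A_ie_jg_i$. These equal
$g_jg_iA_j$ and $A_ie_je_ig_j^{-1}\subseteq A_je_iA_j$ respectively.

We show by induction that $B_r=B_{r-1}A_{r-1}B_{r-1}$ and
$B_re_{r-1}=B_{r-1}e_{r-1}$. This is clear for $r=2$. For $r\ge3$ put
$i=r-1$ and $j=r-2$. Then $B_{r-1}=B_{r-2}A_jB_{r-2}$, and $B_{r-2}$
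commutes with $A_i$. So \eqref{AA} gives
\[
A_iB_{r-1}A_i\subseteq B_{r-1}A_iB_{r-1},\qquad
A_iB_{r-1}e_i\subseteq B_{r-1}e_i .
\]
Thus $B_{r-1}A_iB_{r-1}$ is a subalgebra containing the generators, and
$B_{r-1}e_i$ is a left ideal. This completes the induction.

Reversing words, we also have $e_{r-1}B_r=e_{r-1}B_{r-1}$. Hence
$B_{r-1}e_{r-1}B_{r-1}$ is an ideal, and it contains every $e_i$ by
\eqref{B3}.
\end{proof}

\subsection{The corresponding ideal of $E_r$}
Let $J_r$ be the sum of those components $\End_\bF M_r(l)$ of
\eqref{Er} for which $M_{r-2}(l)\ne0$. It contains every endomorphism
which factors through $V^{\ot(r-2)}$, and in particular every $e_i$.

\begin{lem}\label{basic}
The map $E_{r-1}\ot_{E_{r-2}}E_{r-1}\to E_r$ given by
$x\ot y\mapsto xe_{r-1}y$ is injective, with image $J_r$.
\end{lem}

\begin{proof}
Write $X=V^{\ot(r-2)}$ and $Y=V^{\ot r}$. By \eqref{zigzag}, the map
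$x\mapsto(x\ot1)\Cup_{r-1}$ is an isomorphism
$E_{r-1}\to\Hom_\cU(X,Y)$ of right $E_{r-2}$-modules, with inverse
$\phi\mapsto\Cap_r(\phi\ot1)$. Likewise $y\mapsto\Cap_{r-1}(y\ot1)$ is
an isomorphism $E_{r-1}\to\Hom_\cU(Y,X)$ of left $E_{r-2}$-modules. Our
map thereby becomes composition,
\[
\Hom_\cU(X,Y)\ot_{\End_\cU X}\Hom_\cU(Y,X)\longrightarrow\End_\cU Y .
\]
By Schur's lemma this is the direct sum over $l$ of the maps
\[
(M'\ot M^*)\ot_{\End_\bF M}(M\ot M'^*)\longrightarrow M'\ot M'^*,
\]
where $M=M_{r-2}(l)$ and $M'=M_r(l)$. If $M=0$ the left side is zero.
Otherwise $M^*\ot_{\End_\bF M}M=\bF$, and the map is bijective.
\end{proof}

\section{The Hecke quotient}\label{hecke}

Again let $r\ge2$. The quotient of $B_r$ by the ideal generated by the
$e_i$ is the Hecke algebra $H_r$ of type $A_{r-1}$. It is generated by
the elements $f_i=q^2-g_i$, in terms of which the quadratic and braid
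relations read $f_i^2=\beta f_i$ and
\begin{equation}\label{tau}
f_if_{i+1}f_i-f_i=f_{i+1}f_if_{i+1}-f_{i+1}.
\end{equation}
Let $I_r$ be the ideal of $P_r$ generated by the $e_i$, and put
$Q_r=P_r/I_r$. The image of $\Phi$ in $H_r$ is $-bf_1f_3$. So
$Q_r=H_r/\langle f_1f_3\rangle$ for $r\ge4$, while $Q_r=H_r$ for
$r\le3$.

\subsection{A spanning set}
For $1\le i,j\le r-1$, write $f_{[i,j]}=f_if_{i\pm1}\cdots f_j$, the
indices running monotonically from $i$ to $j$ in steps of $1$.

\begin{lem}\label{paths}
If $r\ne3$, then $Q_r$ is spanned by $1$ and the $(r-1)^2$ elements
$f_{[i,j]}$. If $r=3$, it is spanned by these together with
$f_1f_2f_1$.
\end{lem}

\begin{proof}
For $r\le3$ this is the usual spanning set of $H_r$. Let $r\ge4$.
Conjugation by $g_jg_{j+1}$ takes $f_j$ to $f_{j+1}$ and fixes the
generators which commute with both. So every product $f_if_j$ with
$|i-j|\ge2$ is conjugate to $f_1f_3$, and is zero in $Q_r$.

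Let $\tau_i$ be the element \eqref{tau}. Its two expressions show that
$\tau_1f_3=0$ and $\tau_1f_2=\beta\tau_1$. Hence
\[
0=\tau_1(f_3f_2f_3-f_3)=\tau_1(f_2f_3f_2-f_2)=-\beta\tau_1 .
\]
Conjugation by $g_1g_2\cdots g_{r-1}$ takes $\tau_i$ to $\tau_{i+1}$,
so all $\tau_i$ vanish, that is, $f_if_{i\pm1}f_i=f_i$. Therefore a
word in the $f_i$ is zero or a multiple of a shorter word, unless its
successive indices differ by $1$ and never turn back.
\end{proof}

\subsection{The action on highest weight vectors}
By \S\ref{dims}, $E_r/J_r$ is the sum of the algebras
$\End_\bF M_r(l)$ for $l=r$ and $l=r-1$, together with $l=0$ when
$r=3$. These spaces $M_r(l)$ are $Q_r$-modules, since
$\eta(I_r)\subseteq J_r$.

\begin{prop}\label{new}
The map $Q_r\to E_r/J_r$ induced by $\eta$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{paths}, $\dim Q_r\le\dim E_r/J_r$, so it is enough to
prove surjectivity. By Wedderburn's theorem, we need only show that the
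two or three modules above are absolutely simple and pairwise
non-isomorphic.

The operator $f$ annihilates $v_{1,1}$ and $v_{0,1}+q^{-2}v_{1,0}$,
which lie in $V(4)$. It acts as $\beta$ on the highest weight vector
$u=v_{0,1}-q^2v_{1,0}$ of $V(2)$. Hence $fv_{0,1}=q^{-2}u$ and
$fv_{1,0}=-u$. In particular, all the $f_i$ vanish on the line
$M_r(r)=\bF v_1^{\ot r}$.

The vectors $u_i=v_1^{\ot(i-1)}\ot u\ot v_1^{\ot(r-i-1)}$
$(1\le i\le r-1)$ form a basis of $M_r(r-1)$, and the formulae just
given yield
\begin{equation}\label{refl}
f_iu_j=C_{ij}u_i,\qquad
C_{ij}=\begin{cases}\beta&\text{if }i=j,\\-1&\text{if }|i-j|=1,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The matrix $C$ is invertible, since at $q=1$ it is the Cartan matrix of
type $A_{r-1}$. In terms of matrix units $\epsilon_{ij}$, the element
$f_i$ acts as $\epsilon_{ii}C$, so $f_{[i,j]}$ acts as
$\pm\epsilon_{ij}C$. These matrices span $\End_\bF M_r(r-1)$. Thus
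$M_r(r-1)$ is absolutely simple, and $f_1$ is non-zero on it.

Finally, the image of $f_1$ on $V^{\ot3}$ is $V(2)\ot V$, which
contains $V(0)$. So $f_1$ is non-zero on the line $M_3(0)$, which is
therefore isomorphic to neither the line $M_3(3)$ nor the plane
$M_3(2)$.
\end{proof}

\section{The Temperley-Lieb analogue}

\subsection{The presentation}
We can now carry out the induction.

\begin{thm}\label{main}
For all $r\ge0$, in both the classical and the quantum case,
$\eta:P_r\to E_r$ is an isomorphism. That is, $B_r$ maps onto
$\End_\cU(V^{\ot r})$, with kernel $N=\CP$.
\end{thm}

\begin{proof}
For $r\le1$ both algebras are $\bF$. Let $r\ge2$, and assume the result
for $r-1$ and $r-2$. Since $e_{r-1}$ commutes with $P_{r-2}$, we have
maps
\[
P_{r-1}\ot_{P_{r-2}}P_{r-1}\overset{\mu}{\longrightarrow}I_r
\overset{\eta}{\longrightarrow}J_r,\qquad \mu(x\ot y)=xe_{r-1}y .
\]
The map $\mu$ is surjective by Lemma \ref{span}. The composite is
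bijective by the inductive hypothesis and Lemma \ref{basic}. Hence
$\eta:I_r\to J_r$ is bijective. So is $P_r/I_r\to E_r/J_r$, by
Proposition \ref{new}, and therefore so is $P_r\to E_r$.
\end{proof}

\subsection{The simple modules}
To state the theorem of \cite{LZ2}, we recall how the simple
$B_r$-modules are labelled (\cite[\S4]{GL}, \cite[\S3]{X}). The simple
$H_t$-modules are the Specht modules $S^\lambda$, where $\lambda$ is a
partition of $t$. Here $S^{(t)}$ is the trivial module, on which all
$f_i$ vanish, and $S^{(t-1,1)}$ is the reflection module \eqref{refl}.
Let $\Lambda$ be the set of partitions $\lambda$ whose size $t$
satisfies $0\le t\le r$ and $t\equiv r\pmod 2$. The simple
$B_r$-modules are the pairwise non-isomorphic modules $L(\lambda)$,
$\lambda\in\Lambda$, and as $B_t$-modules
\begin{equation}\label{label}
e_{t+1}e_{t+3}\cdots e_{r-1}L(\lambda)\cong S^\lambda ,
\end{equation}
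where $B_t$ acts on $S^\lambda$ through $H_t$.

Let $\Lambda^0\subseteq\Lambda$ consist of the partitions with at most
three boxes in the first two columns. These are the partitions of the
form $(t)$ with $t\ge0$, $(t-1,1)$ with $t\ge2$, and $(1^3)$. The
following is \cite[Theorems 6.8 and 7.9]{LZ2}.

\begin{thm}\label{labels}
Let $r\ge2$, and let $\CR$ be the radical of $B_r$. In both the
classical and the quantum case:
\begin{enumerate}
\item $E_r\cong\bigoplus_{\lambda\in\Lambda^0}\End_\bF L(\lambda)$.
\item If $\lambda\in\Lambda\setminus\Lambda^0$, then
$\Phi L(\lambda)\ne0$.
\item $NL(\lambda)=0$ if and only if $\lambda\in\Lambda^0$.
\item $N=\CP+\CR$; in fact $\CR\subseteq\CP=N$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $B_r/N\cong E_r$ is semisimple, (4) follows from Theorem
\ref{main}.

Suppose that $\lambda\notin\Lambda^0$. Then $t\ge4$, and $\lambda$ is
neither $(t)$ nor $(t-1,1)$. By Proposition \ref{new}, the only simple
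modules of $Q_t=H_t/\langle F\rangle$ are $S^{(t)}$ and $S^{(t-1,1)}$.
Hence $\Phi S^\lambda=FS^\lambda\ne0$, and \eqref{label} gives (2).

By (2), each of the $r+1$ simple modules of $E_r=B_r/N$ is
$L(\lambda)$ for some $\lambda\in\Lambda^0$. But $|\Lambda^0|=r+1$:
this holds for $r=2,3$, and passing from $r-2$ to $r\ge4$ adds two
partitions. So every $\lambda\in\Lambda^0$ occurs. This proves (3), and
(1) follows from \eqref{Er}.
\end{proof}

\subsection{Concluding remarks}
The induction also gives the dimensions. For example,
$\dim P_4=(3^2+6^2+6^2)+(3^2+1)=91$, the two brackets being $\dim I_4$
and $\dim Q_4$. Of the problems in \cite[\S8.2]{LZ2}, the first two, on
the semisimplicity and the dimension of $P_r$, are answered by Theorem
\ref{main}, as they were in \cite{LZ3}. Lemma \ref{basic} depends on
complete reducibility, and we make no claim about integral forms of
$P_r$ or about roots of unity other than the classical case $q=1$.

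\end{document}
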